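\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Sharp Anti-concentration for Maxima of Elliptic Martingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the form that Nazarov's anti-concentration inequality takes when the
covariance is chosen adaptively between $\rho I$ and $I$. First we bound the
probability of a thin shell around a convex set by a quantity that involves
the dimension only through a Gaussian width. Then we determine, up to
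constants, the largest possible concentration function of the maximum of $N$
coordinates. The critical window has width $(\log N)^{-1/(2\alpha)}$, where
$\alpha=(1-\sqrt{1-\rho})/(1+\sqrt{1-\rho})$.
\end{abstract}

\textbf{MSC-classification}: 60E15, 60G44, 60G70, 93E20

\section{Introduction}

The maximum of many Gaussian variables cannot concentrate in a very short
interval. If $X$ is a Gaussian vector in $\R^N$ with unit variances, Nazarov's
inequality (\cite{Naz}, \cite{KOS}, \cite{CCK17}) states that
\[
P\big(0<\max_j(X_j-b_j)\le\eps\big)\le\eps(\sqrt{2\log N}+2),\qquad b\in\R^N.
\]
Related bounds hold for general convex sets (\cite{Ball}), and with a Gaussian
width in place of $\sqrt{\log N}$ (\cite{CCK15}, \cite{IG}, \cite{CCKK}). Their
mild dependence on $N$ is what makes high-dimensional central limit theorems
possible. In the corresponding theory for martingales (\cite{BO}, \cite{CMU}),
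anti-concentration is taken from a Gaussian approximation.

A martingale whose covariance is chosen adaptively between $\rho I$ and $I$
need not be close to a Gaussian. Such martingales underlie Peng's $G$-normal
distribution (\cite{Peng}, \cite{DHP}). In a fixed dimension their small-ball
probabilities are known to follow an anomalous power law; see \cite{McN},
\cite{KPV}, \cite{AT} for continuous time and \cite{GPZ}, \cite{AZ} for discrete
time. On the line, the largest probability of an interval of length $\eps$ is
of order $\eps^\beta$, with $\beta=\beta(\rho)$. A dimension-free bound for
small balls, when the trace of the covariance is prescribed, was obtained in
\cite{LPS} and \cite{AZ}.

This raises the question of whether Nazarov's inequality survives an adaptive
choice of covariance. The results above, with a union bound, give
$CN\eps^\beta$, which is informative only for $\eps$ below a negative power of
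$N$. We know of no better bound in the literature. We show that the worst-case
probability is of exact order
\[
\min\big\{1,\ \eps(\log N)^{1/(2\alpha)}\big\}^{\beta},\qquad
\alpha=\frac{1-\sqrt{1-\rho}}{1+\sqrt{1-\rho}} .
\]
Thus the dependence on $N$ remains logarithmic, but with a new exponent. For
$\rho=3/4$, for instance, the maximum can be held in a window of width
$(\log N)^{-3/2}$, against $(\log N)^{-1/2}$ in the Gaussian case.

In Section 3 we compare two Gaussian smoothings of a convex function along the
martingale. This gives a bound for all convex sets, and a version in discrete
time. In Section 4 we sharpen the bound for maxima and prove the matching lower
bound by a Girsanov transformation along a curve. We also show that bounds on
the marginal variances alone are not enough. The principal statements are
Theorem \ref{main1} and Theorem \ref{main2}.

\section{Definitions and Basic Facts about Elliptic Martingales}

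Fix $\rho\in(0,1)$. Filtrations satisfy the usual conditions and are otherwise
arbitrary.

\medskip
Hypothesis (\textbf{E}).

(i) $(M_t)_{t\in[0,1]}$ is a continuous $\R^d$-valued martingale with $M_0=0$;

(ii) $d\langle M\rangle_t=a_t\,dt$, where $\rho I\le a_t\le I$.
\medskip

The bounds $\lambda I\le a_t\le\Lambda I$ on any finite time interval reduce to
this case by scaling, with $\rho=\lambda/\Lambda$. We write $\tau=1-t$ for the
remaining time, and $Z$ for a standard Gaussian vector. Unless otherwise
indicated, $c$ and $C$ are positive constants depending only on $\rho$, and may
change from line to line. Set
\[
\alpha:=\frac{1-\sqrt{1-\rho}}{1+\sqrt{1-\rho}}\in(0,\rho),\qquad
\ell:=\frac1{\sqrt\alpha}-\sqrt\rho .
\]
A direct calculation gives
\begin{equation}\label{alg}
\sqrt\rho=\frac{2\sqrt\alpha}{1+\alpha},\qquad
\frac{1-\alpha}{\sqrt\alpha}=(1+\alpha)\,\ell .
\end{equation}
We use the Gaussian concentration inequality and the standard bounds
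\begin{equation}\label{gmax}
\sqrt{2\log n}-C\le E\max_{j\le n}Z_j\le\sqrt{2\log n}.
\end{equation}

The exponent $\beta$ comes from the following result. Let
$G(v)=\frac12(v^+-\rho v^-)$.

\begin{theorem}\label{self} (\cite{KPV}; \cite{AT}, Theorem 1.1 and Section 3)
There is a unique $\beta>0$ for which there exists a strictly positive
$\psi\in C^2(\R)$, with $\psi(y)\le Ce^{-cy^2}$, such that
$\phi(s,y):=s^{-\beta/2}\psi(y/\sqrt s)$ solves
\[
\partial_s\phi=G(\partial_y^2\phi),\qquad s>0,\ y\in\R.
\]
Moreover, $\rho\le\beta\le1$.
\end{theorem}

In particular $\alpha<\beta$. We also need a form of Tanaka's formula.

\begin{lemma}\label{tanaka}
Assume (\textbf{E}), and let $f(x)=\max_{i\le n}(\theta_i\cdot x-b_i)$. Then
\[
f(M_t)=f(0)+\int_0^tv_s\cdot dM_s+A_t,
\]
where $v_s\in\{\theta_1,\dots,\theta_n\}$, and $A$ is continuous and
nondecreasing with $A_0=0$.
\end{lemma}

\begin{proof}
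We may assume that the $\theta_i$ are distinct. Apply It\^o's formula to the
smooth convex function $E f(\cdot+\sigma Z)$. As $\sigma\to0$, this function
converges uniformly to $f$, and its gradient converges boundedly to $\nabla f$
outside finitely many hyperplanes. By ellipticity and the occupation time
formula, $M$ spends no time in a hyperplane. So the stochastic integrals
converge uniformly in probability, and hence so do the nondecreasing parts.
\end{proof}

\section{Anti-concentration for Convex Sets}

Let $(\theta_i)_{i\in\mathcal I}$ be a finite or countable family of unit
vectors in $\R^d$. Set
\begin{equation}\label{fw}
f(x)=\sup_{i\in\mathcal I}(\theta_i\cdot x-b_i),\qquad
w=E\sup_{i\in\mathcal I}\theta_i\cdot Z,
\end{equation}
and assume that $f$ is finite. Our first estimate is the following.

\begin{theorem}\label{main1}
Under Hypothesis (\textbf{E}), for every $\eps>0$,
\[
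P(|f(M_1)|\le\eps)\le2\eps^\rho+\frac5{\rho-\alpha}\,w\,\eps^\alpha .
\]
\end{theorem}

\begin{remark}
Take $f(x)=\max_{j\le N}(x_j-b_j)$ and $\eps=(\log N)^{-1/(2\alpha)}$. The right
side is then of order one, and by Theorem \ref{main2} so is the supremum of the
left side. Hence $\alpha$ cannot be increased, and $w$ cannot be replaced by a
smaller power of $w$.
\end{remark}

\begin{corollary}
Assume (\textbf{E}). For every nonempty closed convex set $D\subset\R^d$,
\[
P\big(0<\mathrm{dist}(M_1,D)\le\eps\big)\le C\sqrt d\,\eps^\alpha .
\]
If $D$ is an intersection of $N\ge2$ half-spaces, $\sqrt d$ can be replaced by
$\sqrt{\log N}$.
\end{corollary}

\begin{proof}
We may assume $\eps\le1$ and $D\ne\R^d$. Write $D=\{f\le0\}$ with $f$ as in
(\ref{fw}). Outside $D$ we have $0<f\le\mathrm{dist}(\cdot,D)$. Finally,
$w\le\sqrt d$, and $w\le\sqrt{2\log N}$ when there are $N$ vectors.
\end{proof}

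We do not claim that the power of $d$ in this corollary is optimal.

\subsection{Comparison of Two Smoothings}

In this subsection $\mathcal I$ is finite. Set
\[
u(\sigma,x):=Ef(x+\sigma Z),\qquad\sigma\ge0 .
\]
This function is convex in $x$ and convex in $\sigma$. For $\sigma>0$ it is
smooth, and
\begin{equation}\label{u}
|\nabla u|\le1,\qquad 0\le\partial_\sigma u=\sigma\Delta u\le w .
\end{equation}
The last bound holds because
$f(x+\sigma'Z)-f(x+\sigma Z)\le(\sigma'-\sigma)\max_i\theta_i\cdot Z$ for
$\sigma'>\sigma$. For a constant $\kappa>0$, It\^o's formula gives
\begin{equation}\label{ito}
d\,u(\kappa\sqrt\tau,M_t)=\nabla u\cdot dM_t
+\tfrac12\mathrm{tr}\big[(a_t-\kappa^2I)D^2u\big]dt,\qquad t<1 .
\end{equation}
The drift is nonnegative if $\kappa^2\le\rho$, and nonpositive if $\kappa\ge1$.
This is the classical comparison for convex payoffs (see \cite{EJS}). We shall
combine it with the convexity in $\sigma$. Define
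\[
\sigma_-=\sqrt{\rho\tau},\qquad\sigma_+=\sqrt{\tau/\alpha},\qquad
S_t:=\frac{u(\sigma_+,M_t)-u(\sigma_-,M_t)}{\sigma_+-\sigma_-}\in[0,w].
\]
Note that $\sigma_+-\sigma_-=\ell\sqrt\tau$.

\begin{proposition}\label{key}
On $[0,1)$ we have $dS_t=h_t\,dt+dL_t$, where $L$ is a continuous martingale and
\begin{equation}\label{drift}
h_t\le-\frac{\alpha S_t}{2\tau},\qquad
\frac{d\langle L\rangle_t}{dt}\le\frac4{\ell^2\tau}.
\end{equation}
Consequently, for $t<1$,
\begin{gather}
ES_t\le w\tau^{\alpha/2},\qquad Ee^{S_t}\le C\exp(w\tau^{\alpha/2}),\label{mom}\\
E[f(M_1)-f(M_t)]\le w\tau^{(1+\alpha)/2}.\label{incr}
\end{gather}
\end{proposition}

\begin{proof}
By (\ref{ito}), the drift of $u(\sigma_-,M_t)$ is nonnegative. By (\ref{u}) and
(\ref{alg}), the drift of $u(\sigma_+,M_t)$ is at most
\[
\frac12\Big(1-\frac1\alpha\Big)\frac{\partial_\sigma u(\sigma_+,M_t)}{\sigma_+}
=-\frac{(1+\alpha)\ell}{2\sqrt\tau}\,\partial_\sigma u(\sigma_+,M_t).
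\]
Convexity in $\sigma$ gives $\partial_\sigma u(\sigma_+,M_t)\ge S_t$. Taking
account of the factor $1/(\ell\sqrt\tau)$ in $S$, we get
\[
h_t\le\frac{S_t}{2\tau}-\frac{(1+\alpha)S_t}{2\tau}.
\]
The bound on $\langle L\rangle$ follows from $|\nabla u|\le1$.

Applying (\ref{drift}) to $\tau^{-\alpha/2}S_t$, we obtain
\[
S_t\le w\tau^{\alpha/2}+\tau^{\alpha/2}\int_0^t(1-s)^{-\alpha/2}dL_s .
\]
For fixed $t$, the last term is the terminal value of a martingale whose
quadratic variation is at most $4/(\alpha\ell^2)$. This proves (\ref{mom}).

By (\ref{ito}) with $\kappa=1$, we have $Ef(M_1)\le Eu(\sqrt\tau,M_t)$. Since
$0\le\sigma_-$ and $\sqrt\tau\le\sigma_+$, convexity in $\sigma$ gives
$u(\sqrt\tau,M_t)-u(0,M_t)\le\sqrt\tau S_t$. So (\ref{incr}) follows from
(\ref{mom}).
\end{proof}

\subsection{Proof of the Estimate}

We use the Gaussian barrier
\[
\chi(s,y):=s^{-\rho/2}e^{-y^2/(2s)},
\]
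which also appears in \cite{AT}. For $a\in[\rho,1]$ it satisfies
\begin{equation}\label{chi}
-\partial_s\chi+\frac a2\partial_y^2\chi
=\frac{\chi}{2s}\Big(\rho-a-(1-a)\frac{y^2}s\Big)\le0,\qquad
|\partial_y\chi|\le s^{-(1+\rho)/2}.
\end{equation}

\medskip
\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $\eps\le1$. Suppose first that $\mathcal I$ is finite, and let $A$
be given by Lemma \ref{tanaka}. Since the $\theta_i$ are unit vectors, the
martingale part of $f(M_t)$ has variance rate in $[\rho,1]$. Set
$s_t=\eps^2+\tau$. It\^o's formula for $\chi(s_t,f(M_t))$ and (\ref{chi}) give
\[
e^{-1/2}\eps^{-\rho}P(|f(M_1)|\le\eps)\le1+E\int_0^1s_t^{-(1+\rho)/2}dA_t .
\]
By (\ref{incr}), $E[A_1-A_t]\le w\tau^{(1+\alpha)/2}$. Integrating by parts, we
find
\[
E\int_0^1s_t^{-(1+\rho)/2}dA_t
\le w+w\int_0^1s_t^{-(3+\rho)/2}\tau^{(1+\alpha)/2}dt
\le w+\frac{2w}{\rho-\alpha}\eps^{\alpha-\rho}.
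\]
The assertion follows, because $\sqrt e\le2$ and $3\sqrt e\le5$.

For countable $\mathcal I$, let $f_n\uparrow f$ be the maxima over increasing
finite subfamilies. Their widths are at most $w$. For $\eps'>\eps$, Fatou's
lemma gives $P(|f(M_1)|\le\eps)\le\liminf_nP(|f_n(M_1)|\le\eps')$. Now let
$\eps'\downarrow\eps$.
\end{proof}

\subsection{Discrete Time}

The same argument applies to martingales with bounded steps, as considered in
\cite{GPZ} and \cite{AZ}. We write $|x|_\infty=\max_j|x_j|$.

\begin{theorem}\label{disc}
Let $n,N\ge2$. Let $\xi_1,\dots,\xi_n$ be martingale differences in $\R^N$ with
\[
|\xi_k|_\infty\le B,\qquad\rho I\le E[\xi_k\xi_k^*\,|\,\F_{k-1}]\le I.
\]
Set $X_k=n^{-1/2}\sum_{i\le k}\xi_i$, $f(x)=\max_j(x_j-b_j)$ and
$w_N=\sqrt{2\log N}$. Then, for every $\eps>0$,
\[
P(|f(X_n)|\le\eps)\le Cw_N\eps^\alpha+C\,\frac{(B+w_N)w_N^2\log n}{\eps\sqrt n}.
\]
\end{theorem}

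\begin{proof}
The bound is trivial unless $n$ is large and $n^{-1/2}\le\eps\le1$, so we assume
this. We use the smooth maximum, as in \cite{CCK15}:
\[
F(x)=\frac1\mu\log\sum_je^{\mu(x_j-b_j)},\qquad
\mu=\frac{\sqrt n}{(B+w_N)\log n}.
\]
Then $f\le F\le f+w_N^2/\mu$. In this proof $u(\sigma,x)=EF(x+\sigma Z)$. It is
convex in $x$ and in $\sigma$, and satisfies (\ref{u}) with $w_N$ in place of $w$.

The form $D^2F(x)[v,v]$ is $\mu$ times the variance of $v_j$ under probability
weights proportional to $e^{\mu(x_j-b_j)}$. Replacing $x$ by $x+z$ changes each
weight by a factor between $e^{-2\mu|z|_\infty}$ and $e^{2\mu|z|_\infty}$. Hence
\begin{equation}\label{hess}
e^{-2\mu|z|_\infty}D^2u(\sigma,x)\le D^2u(\sigma,x+z)
\le e^{2\mu|z|_\infty}D^2u(\sigma,x).
\end{equation}
We have $\Delta u(\sqrt{\sigma^2+h},x)=E\Delta u(\sigma,x+\sqrt hZ)$ and
$E|Z|_\infty\le2w_N$. So (\ref{hess}), Jensen's inequality and Gaussian
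concentration show that
\begin{equation}\label{lap}
e^{-C/\log n}\le\frac{\Delta u(\sqrt{\sigma^2+h},x)}{\Delta u(\sigma,x)}
\le e^{C/\log n},\qquad0\le h\le\frac1{\alpha n}.
\end{equation}

Let $\tau_k=1-k/n$. For $0<\kappa\le\alpha^{-1/2}$, set
$U_k^\kappa=u(\kappa\sqrt{\tau_k},X_k)$ and
$g_k^\kappa=\Delta u(\kappa\sqrt{\tau_k},X_k)$. Use Taylor's formula with
(\ref{hess}) in $x$, and the heat equation with (\ref{lap}) in $\sigma^2$. With
$\eta=C/\log n$, this gives
\[
\frac{\rho e^{-\eta}-\kappa^2e^\eta}{2n}\,g_k^\kappa
\le E[U^\kappa_{k+1}|\F_k]-U^\kappa_k
\le\frac{e^\eta-\kappa^2e^{-\eta}}{2n}\,g_k^\kappa .
\]
Take $\kappa_-=\sqrt\rho\,e^{-\eta}$ and $\kappa_+=\alpha^{-1/2}$. Then
$U^{\kappa_-}$ is a submartingale and, as $n$ is large, $U^{\kappa_+}$ is a
supermartingale. Let $D_k=U_k^{\kappa_+}-U_k^{\kappa_-}\ge0$. Convexity in
$\sigma$ gives $g_k^{\kappa_+}\ge D_k/(\kappa_+(\kappa_+-\kappa_-)\tau_k)$ for
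$k<n$. So, by (\ref{alg}),
\[
ED_{k+1}\le\Big(1-\frac{1+\alpha-C\eta}{2(n-k)}\Big)ED_k .
\]
Since $D_0\le Cw_N$ and $n^{C\eta}\le C$, we obtain
$ED_k\le Cw_Ns_k^{(1+\alpha)/2}$, where $s_k=\eps^2+\tau_k$. Moreover
$EF(X_n)\le EU_k^{\kappa_+}$, and $U_k^{\kappa_+}-F(X_k)\le CD_k$ by convexity in
$\sigma$. Therefore
\begin{equation}\label{dincr}
E[f(X_n)-f(X_k)]\le Cw_Ns_k^{(1+\alpha)/2}+w_N^2/\mu .
\end{equation}

Write $f(X_{k+1})-f(X_k)=\delta_k+A_k$, where $\delta_k$ is the increment of a
coordinate attaining the maximum at time $k$. Then $A_k\ge0$. Also $\delta_k$ is
conditionally centered, has conditional variance in $[\rho/n,1/n]$, and is
bounded by $B/\sqrt n$. Note that $s_{k+1}\ge1/n$. By Taylor's formula and
(\ref{chi}),
\begin{multline*}
E\chi(s_{k+1},f(X_{k+1}))-E\chi(s_k,f(X_k))\\
\le C(B+1)n^{-3/2}s_{k+1}^{-(3+\rho)/2}+s_{k+1}^{-(1+\rho)/2}EA_k .
\end{multline*}
Sum over $k$. The left side of (\ref{dincr}) equals $\sum_{i\ge k}EA_i$, so
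summation by parts yields
\[
E\chi(\eps^2,f(X_n))\le1+Cw_N\eps^{\alpha-\rho}
+C\eps^{-1-\rho}\Big(\frac{B+1}{\sqrt n}+\frac{w_N^2}\mu\Big).
\]
Multiplying by $\sqrt e\,\eps^\rho$ completes the proof.
\end{proof}

\section{Sharp Estimates for Maxima}

We now study
\[
Q_N(\eps):=\sup P\big(|\max_{j\le N}(M_1^j-b_j)|\le\eps\big),
\]
where the supremum is over all $b\in\R^N$ and all $M$ satisfying (\textbf{E})
with $d=N$. For $N\ge2$, set
\[
\eps_N:=(\log N)^{-1/(2\alpha)} .
\]
The next theorem determines $Q_N$ at all scales.

\begin{theorem}\label{main2}
There are constants $c,C>0$, depending only on $\rho$, such that
\begin{equation}\label{two}
c\min\{1,\eps/\eps_N\}^\beta\le Q_N(\eps)\le C\min\{1,\eps/\eps_N\}^\beta
\end{equation}
for all $N\ge2$ and $\eps>0$. Moreover,
\begin{equation}\label{pin}
\lim_{s\to\infty}\liminf_{N\to\infty}Q_N(s\eps_N)=1,
\end{equation}
and (\ref{pin}) remains true if the coordinates are required to be independent
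and identically distributed and the $b_j$ to be equal.
\end{theorem}

\subsection{Estimates for One Coordinate}

\begin{lemma}\label{one}
(i) There are $\theta>\alpha$ and $\eps_0\in(0,1)$, depending only on $\rho$,
with the following property. If $X-X_0$ satisfies (\textbf{E}) with $d=1$, and
$X_0$ and $\eps\in(0,\eps_0]$ are $\F_0$-measurable, then
\[
P(|X_1|\le\eps\,|\,\F_0)\le C\eps^\beta e^{-\theta X_0^2/2}.
\]

(ii) Let $\eps\in(0,1]$ and $\Lambda>0$. There is a locally Lipschitz function
$a:[0,1]\times\R\to[\rho,1]$ such that the solution of
$dX_t=\sqrt{a(t,X_t)}\,dB_t$, where $B$ is a Brownian motion, satisfies
\[
E\psi(X_1/\eps)\ge c(\rho,\Lambda)\,\eps^\beta
\quad\text{for every starting point in }[-\Lambda,\Lambda].
\]
\end{lemma}

\begin{proof}
Set $s_t=\eps^2+\tau$.

(i) By Theorem \ref{self}, $\phi(s_t,X_t)$ is a nonnegative local
supermartingale. Also $\phi(\eps^2,y)\ge c\eps^{-\beta}$ for $|y|\le\eps$. So,
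for every stopping time $T\le1$,
\begin{equation}\label{ondiag}
P(|X_1|\le\eps\,|\,\F_T)\le C\eps^\beta s_T^{-\beta/2}.
\end{equation}
Let $\theta_1=(1+\alpha)/2$ and
$\tilde\chi(s,y)=s^{-\beta/2}e^{-\theta_1y^2/(2s)}$. The drift of
$\tilde\chi(s_t,X_t)$ is at most
\[
\frac{\tilde\chi}{2s_t}\Big(\beta-\theta_1(1-\theta_1)\frac{X_t^2}{s_t}\Big).
\]
This is nonpositive when $X_t^2\ge\Lambda_1s_t$, where
$\Lambda_1=1+\beta/(\theta_1(1-\theta_1))$. Let
$T=\inf\{t:X_t^2\le\Lambda_1s_t\}\wedge1$. The event $\{|X_1|\le\eps\}$ is
contained in $\{X_T^2\le\Lambda_1s_T\}$, on which
$s_T^{-\beta/2}\le C\tilde\chi(s_T,X_T)$. Therefore (\ref{ondiag}) gives
\[
P(|X_1|\le\eps\,|\,\F_0)\le C\eps^\beta E[\tilde\chi(s_T,X_T)|\F_0]
\le C\eps^\beta\tilde\chi(1+\eps^2,X_0).
\]
Choose $\eps_0$ so small that $\theta:=\theta_1/(1+\eps_0^2)>\alpha$.

(ii) Let $2\delta>0$ be the minimum of $\phi$ on
$[1,2]\times[-\Lambda,\Lambda]$. Choose a smooth function $v(t,y)$ within
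$\delta$ of $\partial_y^2\phi(s_t,y)$ everywhere. Choose a Lipschitz function
$h:\R\to[\rho,1]$ equal to $\rho$ on $(-\infty,-\delta]$ and to $1$ on
$[\delta,\infty)$. Then $a=h\circ v$ satisfies
$\frac a2\partial_y^2\phi\ge G(\partial_y^2\phi)-\delta$. Thus
$\phi(s_t,X_t)+\delta t$ is a bounded submartingale, and
$\eps^{-\beta}E\psi(X_1/\eps)\ge\delta$.
\end{proof}

\subsection{The Upper Bound}

Let $f(x)=\max_{j\le N}(x_j-b_j)$, and let $S$ be the process of Proposition
\ref{key}. Set
\[
\tau_*=(2\log N)^{-1/\alpha}\in(0,1),\qquad t_*=1-\tau_* .
\]
By (\ref{gmax}) and (\ref{mom}), $Ee^{S_{t_*}}\le C$. Since $\sqrt{\tau_*}$ is a
constant multiple of $\eps_N$, we may assume $\eps^2<\tau_*$.

The plan is to wait until only boundedly many coordinates compete for the
maximum, and then to use a union bound. Define
\[
W_t=\frac{f^+(M_t)}{\sqrt\tau},\qquad V_t=\tau^{-\beta/2}e^{S_t-W_t}.
\]
Apply Lemma \ref{tanaka} to $f^+$. It shows that $dW_t$ is the sum of
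$W_t\,dt/(2\tau)$, the differential of a nondecreasing process, and that of a
martingale with variance rate at most $1/\tau$. By (\ref{drift}), the finite
variation part of $dV_t$ is therefore at most
\[
\frac{V_t}{2\tau}\Big(\beta+(1+2/\ell)^2-\alpha S_t-W_t\Big)dt .
\]
Set $K_0=(\beta+(1+2/\ell)^2)/\alpha$ and
\[
T=\inf\{t\ge t_*:S_t+W_t\le K_0\}\wedge(1-\eps^2).
\]
Then $V$ is a bounded supermartingale on $[t_*,T]$, so
\begin{equation}\label{V}
EV_T\le EV_{t_*}\le C\tau_*^{-\beta/2}.
\end{equation}

\begin{lemma}\label{cond}
We have $P(|f(M_1)|\le\eps\,|\,\F_T)\le C\eps^\beta V_T$.
\end{lemma}

\begin{proof}
Write $\tau_T=1-T$. Suppose first that $\tau_T=\eps^2$, so that
$\eps^\beta V_T\ge e^{-W_T}$. We may assume $W_T>0$. If $f(M_1)\le\eps$, a
coordinate attaining the maximum at time $T$ must decrease by at least
$\eps(W_T-1)$ in the remaining time $\eps^2$. By the exponential martingale
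inequality, this has conditional probability at most $e^{3/2-W_T}$.

Otherwise $S_T+W_T\le K_0$, and $V_T\ge e^{-K_0}\tau_T^{-\beta/2}$. Set
\[
\eps'=\eps/\sqrt{\tau_T},\qquad y_j=(M_T^j-b_j)/\sqrt{\tau_T}.
\]
We must bound the conditional probability by $C(\eps')^\beta$. This is trivial
if $\eps'>\eps_0$. If $\eps'\le\eps_0$, rescale the interval $[T,1]$ to $[0,1]$.
A union bound and Lemma \ref{one}(i) give
\begin{equation}\label{union}
P(|f(M_1)|\le\eps\,|\,\F_T)\le C(\eps')^\beta\sum_je^{-\theta y_j^2/2}.
\end{equation}

It remains to bound the sum. For these fixed $y_j$, let
$\tilde u(\sigma)=E\max_j(y_j+\sigma Z_j)$. Then $\tilde u(0)\le W_T\le K_0$ and,
by convexity,
\[
\sqrt\alpha\,\big(\tilde u(\alpha^{-1/2})-\tilde u(0)\big)\le S_T\le K_0 .
\]
Let $n(v)$ be the number of $j$ with $|y_j|\le v$. If $n(v)\ge1$, then
(\ref{gmax}) gives
\[
\tilde u(\alpha^{-1/2})\ge-v+\alpha^{-1/2}\big(\sqrt{2\log n(v)}-C\big).
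\]
Hence $n(v)\le\exp\{(\sqrt\alpha\,v+C)^2/2\}$. Since $\theta>\alpha$, the sum in
(\ref{union}) is at most $\sum_{v\ge1}n(v)e^{-\theta(v-1)^2/2}\le C$.
\end{proof}

Lemma \ref{cond} and (\ref{V}) prove the upper bound in (\ref{two}).

\subsection{Construction of the Extremal Martingale}

The coordinates will be independent particles. A particle is either
\emph{active}, with variance rate $1$, or \emph{retired}, with variance rate
$\rho$, and retirement is permanent. Active particles are kept below a convex
curve that ends at a target $x$. The curve is chosen so that a few particles
follow it almost to the end, while the retired ones are unlikely to finish above
$x$. Estimating particle numbers by a change of measure along a curve is a
standard method for branching Brownian motion; see \cite{FZ}, \cite{MZ}.

\subsubsection{The Curve}

Two constants $K\ge1$ and $R_0\ge2K/(1-\alpha^2)$, depending only on $\rho$, will
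be fixed in Section \ref{sel}. Let $R\ge R_0$, and assume that
$p_0:=\sqrt{2\log N}\ge R$. Define
\[
p(t)=(p_0+K)\tau^{\alpha/2}-K,\qquad x=1+\sqrt\rho\,p_0,\qquad
\gamma(t)=x-\sqrt{\rho\tau}\,p(t).
\]
Thus $\gamma(0)=1$, and a retired particle at $\gamma(t)$ is $p(t)$ standard
deviations below the target. Set
\[
r_k=2^{-k},\qquad t_k=1-r_k^2,\qquad p_k=p(t_k),
\]
and let $m$ be the largest integer with $p_m\ge R$. The identity
$p_k+K=2^\alpha(p_{k+1}+K)$ gives
\begin{equation}\label{pk}
2^\alpha p_{k+1}\le p_k\le3p_{k+1}\quad(k<m),\qquad R\le p_m\le3R .
\end{equation}
Since $r_m^\alpha=(p_m+K)/(p_0+K)$, we also have
\begin{equation}\label{rm}
r_m\le CR^{1/\alpha}\eps_N .
\end{equation}

\begin{lemma}\label{curve}
Let $c_0=\alpha(1-\alpha)/(4(1+\alpha))$. On $[0,t_m]$,
\begin{gather}
\gamma''\ge0,\qquad
0\le\gamma'\le\min\Big\{\frac{2p}{\sqrt\tau},\frac p{\sqrt{\rho\tau}}\Big\},
\label{g1}\\
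\frac d{dt}\frac{p^2}2+\frac{(\gamma')^2}2\le-\frac{c_0Kp}\tau .\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
On this interval $(1-\alpha^2)p\ge2K$. With $K'=\alpha K/(1+\alpha)$, identity
(\ref{alg}) gives
\[
\gamma'=\sqrt{\frac\alpha\tau}\,(p+K'),\qquad
\gamma''=\frac{\sqrt\rho}{4\tau^{3/2}}\big((1-\alpha^2)p-\alpha^2K\big).
\]
The inequality $\gamma'\le p/\sqrt{\rho\tau}$ is equivalent to
$2\alpha^2K\le(1-\alpha^2)p$. The rest of (\ref{g1}) is immediate. The left side
of (\ref{g2}) equals
\[
\frac\alpha{2\tau}\big((p+K')^2-p(p+K)\big)
=-\frac\alpha{2\tau}\Big(\frac{1-\alpha}{1+\alpha}Kp-(K')^2\Big),
\]
and $(K')^2\le\frac{1-\alpha}{2(1+\alpha)}Kp$.
\end{proof}

For $k<m$, define
\[
\mathcal E_k=\frac12\int_{t_k}^{t_{k+1}}(\gamma')^2dt,\qquad
n_k=\exp\Big(\mathcal E_k+\frac{p_{k+1}^2}2\Big),
\]
and put $n_m=p_m$. Integrating (\ref{g2}) and using (\ref{pk}), we get
\begin{equation}\label{nk}
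\log n_k\le\frac{p_k^2}2-\frac{c_0K}3\,p_k,\qquad k<m .
\end{equation}

\subsubsection{Girsanov Transformation along the Curve}

Let $I_k=[\gamma(t_k)-2r_k,\gamma(t_k)-r_k]$. Fix $k<m$, and let $X$ be a
standard Brownian motion started at time $t_k$ from a point of $I_k$. Set
\[
U_t=X_t-\gamma(t),\qquad\zeta=\inf\{t\ge t_k:U_t=0\}\wedge t_{k+1}.
\]
We say that $X$ \emph{passes stage $k$} if it does not hit $\gamma$ on
$[t_k,t_{k+1}]$ and $X_{t_{k+1}}\in I_{k+1}$. Let $\bar\Phi(y)=P(Z_1>y)$. If the
particle retires at time $\zeta$, its conditional probability of ending above
$x$ is
\[
\Pi:=\bar\Phi\Big(p(\zeta)+\frac{|U_\zeta|}{\sqrt{\rho(1-\zeta)}}\Big).
\]

\begin{lemma}\label{stage}
There is a universal constant $q\in(0,1)$ such that
\[
P(X\text{ passes stage }k)\ge q\,e^{-\mathcal E_k-12p_{k+1}},\qquad
E\,\Pi\le\frac1{n_kp_{k+1}} .
\]
\end{lemma}

\begin{proof}
Let $\tilde P$ be the measure given by Girsanov's theorem under which $U$ is a
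standard Brownian motion on $[t_k,t_{k+1}]$. After integration by parts, the
density process of $P$ with respect to $\tilde P$ is
\[
D_t=\exp\Big(-\gamma'(t)U_t+\gamma'(t_k)U_{t_k}+\int_{t_k}^t\gamma''U\,ds
-\frac12\int_{t_k}^t(\gamma')^2ds\Big).
\]

Consider the event that $U$ stays in $(-3r_k,0)$ and ends in $[-r_k,-r_k/2]$. On
this event $X$ passes the stage. By scaling, its $\tilde P$-probability is at
least a universal $q>0$. Moreover, on this event (\ref{g1}) gives
\[
\log D_{t_{k+1}}\ge-3r_k\gamma'(t_{k+1})-\mathcal E_k
\ge-12p_{k+1}-\mathcal E_k .
\]
This proves the first estimate.

Up to time $\zeta$ we have $U\le0$, so
\[
\log D_\zeta\le\gamma'(\zeta)|U_\zeta|-\frac12\int_{t_k}^\zeta(\gamma')^2ds .
\]
Use $\bar\Phi(p+v)\le p^{-1}e^{-p^2/2-pv}$ for $p>0$, $v\ge0$. Since
$\gamma'\le p/\sqrt{\rho\tau}$, the terms containing $|U_\zeta|$ have a
nonpositive sum. Thus
\[
D_\zeta\Pi\le\frac1{p(\zeta)}
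\exp\Big(-\frac{p(\zeta)^2}2-\frac12\int_{t_k}^\zeta(\gamma')^2ds\Big).
\]
By (\ref{g2}), the right side is increasing in $\zeta$. Its value at $t_{k+1}$
is $1/(n_kp_{k+1})$. Taking the $\tilde P$-expectation finishes the proof.
\end{proof}

\subsubsection{Selection of the Particles}\label{sel}

Fix $K\ge1$ with $c_0K/3\ge12+|\log q|$. Then fix $R_0\ge2K/(1-\alpha^2)$ so large
that $y\le qe^{y^2/2-12y}$ for $y\ge R_0$. By (\ref{nk}),
\begin{equation}\label{room}
n_k\le q\,e^{p_k^2/2-12p_k},\qquad0\le k\le m .
\end{equation}
In particular $n_0\le N$.

Start $N$ particles at $0\in I_0$, each with its own independent Brownian motion
and coin tosses. They follow these rules.
\begin{itemize}
\item At time $0$ a particle is active with probability $n_0/N$, and otherwise
retired.
\item An active particle retires when it hits $\gamma$. It also retires at time
$t_{k+1}$ if it is not in $I_{k+1}$.
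\item A particle that passes stage $k$ tosses a coin to decide whether it stays
active. The bias is chosen so that the unconditional probability of being active
at $t_{k+1}$ is exactly $n_{k+1}/N$.
\item All particles still active at $t_m$ then retire.
\end{itemize}
The third rule can be implemented by induction. Indeed, by Lemma \ref{stage} and
(\ref{room}), the probability of being active at $t_k$ and passing stage $k$ is
at least
\[
\frac{n_k}N\,q\,e^{-\mathcal E_k-12p_{k+1}}
=\frac qN\,e^{p_{k+1}^2/2-12p_{k+1}}\ge\frac{n_{k+1}}N .
\]
The vector $M$ of positions satisfies (\textbf{E}), and its coordinates are
independent and identically distributed. Let $H$ be the event that some particle
is active at $t_m$.

\begin{proposition}\label{window}
We have
\[
P\big(H\cap\{x-12Rr_m\le\max_jM_1^j\le x\}\big)\ge1-C/R .
\]
\end{proposition}

\begin{proof}
We bound the expected number of particles that end above $x$. Those retired at
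time $0$ contribute at most $N\bar\Phi(p_0)\le1/p_0$. Those retired in stage $k$,
including by its final coin toss, contribute at most $1/p_{k+1}$, by Lemma
\ref{stage}. Those active at $t_m$ contribute at most
$n_m\bar\Phi(p_m)\le e^{-p_m^2/2}$. By (\ref{pk}), the total is at most $C/R$.

Next, $P(H^c)=(1-p_m/N)^N\le e^{-p_m}$. On $H$, let $J$ be the least index of an
active particle at $t_m$. Then $M^J_{t_m}\ge x-(p_m+2)r_m$. The probability that
this particle ends more than $p_mr_m$ below $M^J_{t_m}$ is at most
$e^{-p_m^2/2}$. Finally, $2p_m+2\le12R$.
\end{proof}

\subsection{Proof of the Sharp Estimates}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound has been proved. Proposition \ref{window} and (\ref{rm}) give
\[
Q_N(CR^{1+1/\alpha}\eps_N)\ge1-C/R\qquad\text{whenever }\sqrt{2\log N}\ge R\ge R_0,
\]
with all $b_j$ equal to $x$. This proves (\ref{pin}).

For the lower bound in (\ref{two}), cover $\R$ by intervals of length $2\eps$ and
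use the decay of $\psi$. We find that
\begin{equation}\label{cover}
E\psi\big((\max_jM_1^j-z)/\eps\big)\le CQ_N(\eps)
\end{equation}
for every $z\in\R$, every $N\ge1$ and every $M$ satisfying (\textbf{E}).

Fix $R\ge R_0$, depending only on $\rho$, so that the probability in Proposition
\ref{window} is at least $1/2$. Lemma \ref{one}(ii) and (\ref{cover}) give
$Q_1(\eps)\ge c\min\{1,\eps\}^\beta$. Also $Q_N\ge Q_1$, as we see by letting
$b_2,\dots,b_N\to\infty$. This settles the finitely many $N$ with
$\sqrt{2\log N}<R$.

For the other $N$, let $\eps\le r_m$ and $z=x+r_m$. On $H$ we have
$|M^J_{t_m}-z|\le(3R+3)r_m$. Change the construction only for particle $J$ and
only after $t_m$: steer it towards $z$ by the control of Lemma \ref{one}(ii),
with space scale $r_m$, time scale $r_m^2$ and parameter $\eps/r_m$. The new
martingale, still denoted by $M$, satisfies (\textbf{E}).

The event
\[
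O=H\cap\{M_1^j\le x\text{ for all }j\ne J\}
\]
is unaffected by this change, so $P(O)\ge1/2$. Given $\F_{t_m}$, it is independent
of the future of particle $J$. Hence
\[
E\big[1_O\,\psi((M_1^J-z)/\eps)\big]\ge c(\eps/r_m)^\beta .
\]
On $O\cap\{M_1^J>x\}$, particle $J$ attains the maximum. On $\{M_1^J\le x\}$, the
integrand is at most $Ce^{-cr_m^2/\eps^2}$. So (\ref{cover}) yields
\[
CQ_N(\eps)\ge c(\eps/r_m)^\beta-Ce^{-cr_m^2/\eps^2}.
\]
When $\eps/r_m$ is below a constant depending on $\rho$, the second term is at
most half of the first. By monotonicity in $\eps$, it follows that
$Q_N(\eps)\ge c\min\{1,\eps/r_m\}^\beta$ for all $\eps>0$. Now use (\ref{rm}).
\end{proof}

\subsection{The Role of Ellipticity}

Nazarov's inequality needs no assumption on correlations. This feature is lost
when the correlations are chosen adaptively, even if every coordinate is a
Brownian motion.

\begin{proposition}
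There is a universal $c>0$ with the following property. For all large $N$, there
are standard Brownian motions $X^1,\dots,X^N$ with respect to a common filtration,
and a number $x_N$, such that
\[
P\Big(|\max_jX_1^j-x_N|\le e^{-c\log N/\log\log N}\Big)\longrightarrow1
\qquad(N\to\infty).
\]
\end{proposition}

\begin{proof}
Let $B$ be a real Brownian motion. We take $dX^j=\eta^j\,dB$ with predictable
signs $\eta^j$, so that each $X^j$ is a Brownian motion. We keep a leading group
of particles, all located at the current maximum. Initially it has
$2^{\lfloor\log_2N\rfloor}$ members.

During a \emph{split}, half of the leading group uses the sign $-1$, and all other
particles use $+1$. At the end of the split, the upper half becomes the leading
group. The maximum has then increased by the absolute value of the increment of
$B$. We can afford $\lfloor\log_2N\rfloor$ splits.

Let $r_k$ and $t_k$ be as before. For an integer $m\ge2$, set
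$\Lambda=32\sqrt{\log m}$ and $x_N=\Lambda$, and let
$g_k=x_N-\max_jX^j_{t_k}$. We aim to maintain
\begin{equation}\label{good}
|g_k-\Lambda r_k|\le\Lambda r_k/4,\qquad k=0,\dots,m .
\end{equation}
This holds for $k=0$. Suppose it holds for some $k<m$. The desired increase
$d_k=g_k-\Lambda r_{k+1}$ lies in $(0,3\Lambda r_k/4]$. Divide $[t_k,t_{k+1}]$
into $i$ splits of equal length. Given $\F_{t_k}$, the increase of the maximum has
the law of
\[
\frac{\sqrt3\,r_k}{2\sqrt i}\big(|Z_1|+\dots+|Z_i|\big),
\]
whose mean is $r_k\sqrt{3i/(2\pi)}$. Choose the least $i$ for which this mean is
at least $d_k$. Then $i\le2\Lambda^2$, and the mean is within $r_k$ of $d_k$. The
displayed function of $Z$ is $r_k$-Lipschitz. So it is within $\Lambda r_k/16$ of
its mean, except with probability $2e^{-\Lambda^2/512}=2m^{-2}$. Since
$\Lambda\ge16$, this gives (\ref{good}) for $k+1$.

After $t_m$, or after the first failure of (\ref{good}), all signs are $+1$. Then
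$|\max_jX_1^j-x_N|\le3\Lambda2^{-m}$ with probability at least
$1-2/m-2e^{-\Lambda^2/2}$. At most $2\Lambda^2m=2048\,m\log m$ splits are used. So
we may take $m=\lfloor c'\log N/\log\log N\rfloor$ for a small universal $c'$.
\end{proof}

\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}

\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, Long-time asymptotics for fully
nonlinear homogeneous parabolic equations, \emph{Calc. Var. Partial Differential
Equations} 38 (2010), 521--540.

\bibitem{AZ} S. N. Armstrong and O. Zeitouni, Local asymptotics for controlled
martingales, \emph{Ann. Appl. Probab.} 26 (2016), 1467--1494.

\bibitem{Ball} K. Ball, The reverse isoperimetric problem for Gaussian measure,
\emph{Discrete Comput. Geom.} 10 (1993), 411--420.

\bibitem{BO} A. Belloni and R. I. Oliveira, A high dimensional central limit theorem
for martingales, with applications to context tree models, arXiv:1809.02741.

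\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood, Yurinskii's coupling
for martingales, arXiv:2210.00362.

\bibitem{CCK15} V. Chernozhukov, D. Chetverikov and K. Kato, Comparison and
anti-concentration bounds for maxima of Gaussian random vectors, \emph{Probab.
Theory Related Fields} 162 (2015), 47--70.

\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato, Detailed proof of
Nazarov's inequality, arXiv:1711.10696.

\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, Sharp
high-dimensional Gaussian approximations over rectangles without covariance
restrictions, arXiv:2611.21474.

\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a
sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential
Anal.} 34 (2011), 139--161.

\bibitem{EJS} N. El Karoui, M. Jeanblanc-Picqu\'e and S. E. Shreve, Robustness of the
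Black and Scholes formula, \emph{Math. Finance} 8 (1998), 93--126.

\bibitem{FZ} M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching
Brownian motion, arXiv:1205.1769.

\bibitem{GPZ} O. Gurel-Gurevich, Y. Peres and O. Zeitouni, Localization for
controlled random walks and martingales, arXiv:1309.4512.

\bibitem{IG} \emph{Intrinsic geometry for Gaussian anti-concentration, bootstrap and
approximations}, preprint, arXiv:2612.24214.

\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, On the Barenblatt equation
of elasto-plastic filtration, \emph{Indiana Univ. Math. J.} 40 (1991), 1333--1362.

\bibitem{KOS} A. R. Klivans, R. O'Donnell and R. A. Servedio, Learning geometric
concepts via Gaussian surface area, \emph{Proc. 49th IEEE FOCS} (2008), 541--550.

\bibitem{LPS} J. R. Lee, Y. Peres and C. K. Smart, A Gaussian upper bound for
martingale small-ball probabilities, arXiv:1405.5980.

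\bibitem{MZ} P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion with
inhomogeneous variance, arXiv:1307.3583.

\bibitem{McN} J. M. McNamara, A regularity condition on the transition probability
measure of a diffusion process, \emph{Stochastics} 15 (1985), 161--182.

\bibitem{Naz} F. Nazarov, On the maximal perimeter of a convex set in $\R^n$ with
respect to a Gaussian measure, in \emph{Geometric Aspects of Functional Analysis},
Lecture Notes in Math. 1807, Springer, 2003, 169--187.

\bibitem{Peng} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under
Uncertainty}, Springer, 2019.

\end{thebibliography}

\end{document}
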